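\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ba}{{\mathfrak a}}
\newcommand{\HH}{{\mathbb H}}

\begin{document}

\title[Kloosterman sums with modular symbols]{Kloosterman sums with modular symbols and the resolvent of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Diamantis, Friedberg and Str\"omberg on the continuation, poles and growth of the Kloosterman--Selberg zeta function twisted by a modular symbol. The proof expresses this function through the ordinary resolvent and four absolutely convergent Poincar\'e series. It lowers the exponent of growth from $7/2+\varepsilon$ to $1/2$ and makes the resulting cancellation in sums of twisted Kloosterman sums unconditional. The same method yields their asymptotic formula for twisted Ramanujan sums.
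\end{abstract}

\subjclass[2020]{Primary 11L05; Secondary 11F67, 11F72.}
\keywords{Modular symbol, Kloosterman sum, Eichler integral, resolvent.}

\maketitle

\section{Introduction}

Selberg \cite{S} showed that the Dirichlet series $\sum_c S(m,n;c)c^{-2s}$ of classical Kloosterman sums is governed by the spectrum of the hyperbolic Laplacian. Kuznetsov \cite{K} used this link to prove
$$\sum_{c<x}\frac{S(m,n;c)}{c}\ll x^{1/6+\varepsilon},$$
and Goldfeld and Sarnak \cite{GS} found that the inner product of two Poincar\'e series and the trivial bound for the resolvent suffice for this estimate.

Now let $f$ be a holomorphic cusp form of weight two for $\Gamma=\Gamma_0(N)$, with modular symbol $\langle f,\gamma\rangle=-2\pi i\int_{i\infty}^{\gamma i\infty}f(w)\,dw$. The work of Goldfeld \cite{G} and O'Sullivan \cite{O} on Eisenstein series weighted by this symbol leads to
\begin{gather*}
S^*(m,n;c)=\sum_{\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)=\gamma\in\Gamma_\infty\backslash\Gamma/\Gamma_\infty}\langle f,\gamma\rangle\, e^{2\pi i(na+md)/c},\\
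Z^*_{m,n}(s)=\sum_c\frac{S^*(m,n;c)}{c^{2s}}.
\end{gather*}
Here and below, $c$ runs over the positive multiples of $N$ and $s=\sigma+it$.

Diamantis, Friedberg and Str\"omberg \cite[Theorem 6.6]{DFS} continued $Z^*_{m,n}(s)$ to $\sigma>\frac12$ for $m,n\ne0$, located its poles, and bounded it by $|t|^{7/2+\varepsilon}(\sigma-\frac12)^{-3}$ for $\frac12<\sigma<1$, $|t|>1$. The obstacle is that the Poincar\'e series attached to $S^*$ is not automorphic. Following Petridis \cite{P}, they differentiate a family of Niebur Poincar\'e series with characters, which they control by pseudo-Laplacians, Sobolev inequalities and estimates for Bessel functions.

Our purpose is to show that the argument of Goldfeld and Sarnak can be applied directly, with none of these tools. Let $s_j(1-s_j)$, with $\frac12<s_j<1$ and $1\le j\le M$, be the distinct exceptional eigenvalues of $\Gamma$, if there are any. We prove the following for every $N$ and every $f$.

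\begin{mainthm}\label{A}
Let $m,n\neq0$.
\begin{enumerate}
\item $Z^*_{m,n}(s)$ extends meromorphically to $\sigma>\frac12$.
\item Its poles there are among $s_1,\dots,s_M$ and are at most double.
\item For $|t|\ge1$ and $\frac12<\sigma\le2$,
$$Z^*_{m,n}(s)\ll_{m,n,N,f}\frac{|t|^{1/2}}{(\sigma-\frac12)^2}.$$
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
Let $m,n\ne0$, and put
$$\beta=\limsup_{c\to\infty}\frac{\log|S^*(m,n;c)|}{\log c},\qquad \theta=\max(\beta,0),\qquad \alpha_j=2s_j-1.$$
There are $q_j,r_j\in\mathbb C$ such that, for every $\varepsilon>0$,
$$\sum_{c<x}\frac{S^*(m,n;c)}{c}=\sum_{j=1}^Mx^{\alpha_j}(q_j\log x+r_j)+O\big(x^{\theta/3+\varepsilon}\big).$$
\end{mainthm}

In \cite[Theorem 6.7]{DFS} the error term is $O(x^{7\beta/9+\varepsilon})$ and $0<\beta<1$ is assumed. One always has $\beta\le1$, and $\alpha_j\le7/32$ by Kim and Sarnak \cite{KS}. So Theorem~\ref{B} shows unconditionally that the sum is $O(x^{1/3+\varepsilon})$.

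The remaining main result of \cite{DFS}, Theorem 5.1 there, is an asymptotic formula for weighted sums of the twisted Ramanujan sums $S^*(m,0;c)$. We recover it in full as Theorem~\ref{C}. Our proof does not need the continuation, functional equation or growth of the twisted Eisenstein series, nor bounds for sup-norms of Maass forms or for Rankin--Selberg $L$-values.

Several ingredients are borrowed. Pairing two Poincar\'e series and then applying the resolvent is the method of \cite{GS}. Restoring automorphy with the Eichler integral of $f$ is also a known device, which Nordentoft \cite{No} credits to unpublished work of Chinta and O'Sullivan; see also \cite{DO,BD}. The closest precedent is Petridis and Risager \cite{PR}. They define series of the same kind as our $Q_n$, and treat the zeta functions with $mn=0$ by a resolvent recursion and inner products with Poincar\'e series. In \cite{DFS} itself, the case $n=0$ of Lemma~\ref{equations} and a product of two resolvents are used to bound orders of poles. What we add is the identity \eqref{key}, from which all of Theorem~\ref{A} can be read off.

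The paper is arranged as follows. Section~\ref{prelim} fixes notation and bounds the resolvent. Section~\ref{poincare} introduces the Poincar\'e series and relates them to $Z^*_{m,n}$. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{zeta}. Section~\ref{tauber}, which is not needed for them, treats the Ramanujan sums.

\section{Preliminaries}\label{prelim}

\subsection{General notation}
Write $z=x+iy$, $d\mu=dx\,dy/y^2$ and $\Delta=-4y^2\partial_z\partial_{\bar z}$. On $L^2=L^2(\Gamma\backslash\HH)$ we use the norm $\|\cdot\|$ and the \emph{bilinear} pairing $(u,v)=\int_{\Gamma\backslash\HH}uv\,d\mu$. We keep this notation whenever $uv$ is integrable. The symbol $\sum_\gamma$ denotes a sum over $\Gamma_\infty\backslash\Gamma$, where $\Gamma_\infty\ni-I$ is the stabiliser of $\infty$. Implied constants may depend on $f,N,m,n$.

Let $Y=Y(z)=\max\{\Im\gamma z:\gamma\in SL_2(\mathbb Z)\}\ge\sqrt3/2$. Then $Y^b$ is integrable on $\Gamma\backslash\HH$ for $b<1$, and $y|f(z)|\ll_bY^{-b}$ for every $b$ because $f$ is cuspidal. For $b>1$,
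\begin{equation}\label{majorant}
\sum_\gamma(\Im\gamma z)^b\ll_bY^b,\qquad\sum_\gamma(\Im\gamma z)^be^{-\Im\gamma z}\ll_bY^{1-b}.
\end{equation}
Indeed, we may enlarge $\Gamma$ to $SL_2(\mathbb Z)$ and then assume $y=Y$. The nontrivial cosets contribute at most $\sum_{l\ge1}\sum_{d\in\mathbb Z}y^b|lz+d|^{-2b}\ll y^{1-b}$.

If $f(z)=\sum_{r\ge1}a(r)e^{2\pi irz}$, its Eichler integral is
$$F(z)=2\pi i\int_{i\infty}^zf(w)\,dw=\sum_{r\ge1}\frac{a(r)}{r}e^{2\pi irz}.$$
It satisfies
\begin{equation}\label{F}
\langle f,\gamma\rangle=F(z)-F(\gamma z),\qquad F(z)\ll e^{-2\pi y}\log(2+1/y).
\end{equation}
The identity follows from the invariance of $f(w)\,dw$. The bound follows from the Fourier series for $y\ge1$, and then for $y<1$ by integrating $f\ll1/y$. Taking $z=(-d+i)/c$, so that $\gamma z=(a+i)/c$, gives
\begin{equation}\label{trivial}
S^*(m,n;c)\ll c\log(2c).
\end{equation}
Thus $\beta\le1$, and $Z^*_{m,n}(s)$ converges absolutely for $\sigma>1$.

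\subsection{The resolvent}
We use two standard facts. First, $\Delta$ is essentially self-adjoint on $C_c^\infty(\Gamma\backslash\HH)$ \cite[\S3]{Roe}. Hence its self-adjoint domain $\mathcal D$ consists of all $u\in L^2$ with $\Delta u\in L^2$ as a distribution, and $C_c^\infty$ is dense in $\mathcal D$ for the graph norm. Second, the spectrum below $\frac14$ consists of the eigenvalue $0$, belonging to the constants, and the finitely many exceptional eigenvalues \cite[Chapters 4--7]{Iw}.

It follows that $R(s)=(\Delta-s(1-s))^{-1}$ is a meromorphic family of bounded operators in $\sigma>\frac12$, with simple poles at $1,s_1,\dots,s_M$ and no others. By self-adjointness, on either side of the line $\sigma=\frac12$,
\begin{equation}\label{R}
\|R(s)\|\le|\Im(s(1-s))|^{-1}=|t(2\sigma-1)|^{-1}.
\end{equation}

Define the first-order operator
$$V=8\pi i\,y^2f(z)\,\partial_{\bar z}.$$
It commutes with $\Gamma$, since $f(\gamma z)\gamma'(z)=f(z)$ and $\Im\gamma z=y|\gamma'(z)|$. As $F$ is holomorphic with $F'=2\pi if$, we have
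\begin{equation}\label{Leibniz}
\Delta(Fu)=F\Delta u-Vu.
\end{equation}

\begin{lem}\label{VR}
The operator $V$ maps $\mathcal D$ into $L^2$. In $\sigma>\frac12$, the family $VR(s)$ is meromorphic with values in the bounded operators, and has at most simple poles, all among those of $R(s)$. For $|t|\ge1$ and $\frac12<\sigma\le2$,
$$\|VR(s)\|\ll(2\sigma-1)^{-1}.$$
\end{lem}

\begin{proof}
Since $y|f|$ is bounded, integration by parts gives
$$\|Vu\|^2\ll\int_{\Gamma\backslash\HH}|\partial_{\bar z}u|^2\,dx\,dy=\tfrac14(\Delta u,\bar u)\le\|\Delta u\|\,\|u\|$$
for $u\in C_c^\infty$. By density the bound holds on $\mathcal D$. Since $\Delta R(s)=1+s(1-s)R(s)$, we get
$$\|VR(s)\|^2\ll\|R(s)\|+|s(1-s)|\,\|R(s)\|^2,$$
and \eqref{R} gives the estimate. The assertions on meromorphy and poles follow from the resolvent identity
$VR(s)=VR(2)\big(1+(2+s(1-s))R(s)\big)$.
\end{proof}

\section{Poincar\'e series modified with the Eichler integral}\label{poincare}

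For $n\in\mathbb Z$ put $e_n(z)=e^{2\pi inx-2\pi|n|y}$ and $\phi_{n,s}(z)=y^se_n(z)$. For $\sigma>1$ define two $\Gamma$-invariant functions of $z$ by
$$P_n(s)=\sum_\gamma\phi_{n,s}(\gamma z),\qquad Q_n(s)=\sum_\gamma F(\gamma z)\,\phi_{n,s}(\gamma z).$$
Let $1<b<\sigma$. By \eqref{F} we have $F\phi_{n,s}\ll y^be^{-y}$, and the same bound holds for $\phi_{n,s}$ if $n\ne0$. Hence \eqref{majorant} gives
\begin{equation}\label{PQ}
P_0(s)\ll Y^\sigma,\qquad P_n(s)\ll Y^{1-b}\quad(n\ne0),\qquad Q_n(s)\ll Y^{1-b}.
\end{equation}
These bounds hold for the series of absolute values, uniformly in $t$ and for $\sigma$ in compact subsets of $(b,\infty)$. In particular $Q_n(s)$, and $P_n(s)$ for $n\ne0$, are holomorphic $L^2$-valued functions in $\sigma>1$, bounded in closed vertical strips. Unfolding shows that $(P_n(s),1)=0$ for $n\ne0$.

\begin{lem}\label{unfold}
Let $m\neq0$ and $n\in\mathbb Z$. For $\sigma>1$,
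$$\kappa(s)Z^*_{m,n}(s)+H(s)=\big(P_n(s),Q_{-m}(s+1)\big)-\big(Q_n(s),P_{-m}(s+1)\big),$$
where
$$\kappa(s)=\frac{\Gamma(s+\frac12)}{2\sqrt\pi\,|m|\,\Gamma(s+1)}$$
and $H$ is holomorphic and bounded in $\sigma>\frac12$. If $n=0$, then $H=0$.
\end{lem}

\begin{proof}
By \eqref{F},
$$\sum_\gamma\langle f,\gamma\rangle\,\phi_{n,s}(\gamma z)=FP_n(s)-Q_n(s).$$
Multiply by $\phi_{-m,s+1}$ and integrate over $\Gamma_\infty\backslash\HH$. The right side folds up to the two pairings in the statement. Everything converges absolutely: by \eqref{PQ}, with $b=\sigma+\frac12$ for the series at $s+1$, the folded integrands have majorant $O(Y^{1/2})$.

On the left side the trivial coset contributes $0$. Group the other cosets into double cosets, unfold each to $\HH$, and replace $z$ by $z-d/c$. Since $\gamma(z-d/c)=a/c-1/(c^2z)$, we obtain
$$\sum_c\frac{S^*(m,n;c)}{c^{2s}}\int_\HH\Big(\frac y{|z|}\Big)^{2s}e_n\Big(\frac{-1}{c^2z}\Big)\,e_{-m}(z)\,\frac{dx\,dy}{y}.$$
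If $e_n$ is replaced by $1$, the substitution $x=uy$ turns the integral into
$$\int_{\mathbb R}\frac{(1+u^2)^{-s}\,du}{2\pi(|m|+imu)}=\frac1{2\pi|m|}\int_{\mathbb R}\frac{du}{(1+u^2)^{s+1}}=\kappa(s).$$
Let $H(s)$ be the same sum with $e_n-1$ in place of $e_n$. For $w\in\HH$ we have $|e_n(w)-1|\le\min(2,2\pi|nw|)\ll|w|^{3/4}$. For $\sigma\ge\frac12$ we have $(y/|z|)^{2\sigma}\le y/|z|$. So throughout $\sigma\ge\frac12$ the expression for $H$ is dominated by a constant times
$$\sum_c\frac{|S^*(m,n;c)|}{c^{5/2}}\int_\HH|z|^{-7/4}e^{-y}\,dx\,dy.$$
The sum converges by \eqref{trivial}, and the integral is $\ll\int_0^\infty y^{-3/4}e^{-y}\,dy$.
\end{proof}

\begin{lem}\label{equations}
For $\sigma>1$,
\begin{align*}
P_n(s)&=4\pi|n|s\,R(s)P_n(s+1)&&(n\ne0),\\
Q_n(s)&=4\pi|n|s\,R(s)Q_n(s+1)-R(s)VP_n(s)&&(n\in\mathbb Z).
\end{align*}
\end{lem}

\begin{proof}
Direct differentiation, followed by \eqref{Leibniz}, gives
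\begin{align*}
(\Delta-s(1-s))\phi_{n,s}&=4\pi|n|s\,\phi_{n,s+1},\\
(\Delta-s(1-s))(F\phi_{n,s})&=4\pi|n|s\,F\phi_{n,s+1}-V\phi_{n,s}.
\end{align*}
Both $\Delta$ and $V$ commute with $\Gamma$, and our series converge locally uniformly. Hence, as distributions,
\begin{align*}
(\Delta-s(1-s))P_n(s)&=4\pi|n|s\,P_n(s+1),\\
(\Delta-s(1-s))Q_n(s)&=4\pi|n|s\,Q_n(s+1)-VP_n(s).
\end{align*}
If $n\neq0$, the first equation shows that $P_n(s)\in\mathcal D$, so $VP_n(s)\in L^2$ by Lemma~\ref{VR}. If $n=0$, the identity $|y\partial_{\bar z}(\Im\gamma z)^s|=\frac12|s|(\Im\gamma z)^\sigma$ shows that $VP_0(s)\ll|s|\,y|f|\,Y^\sigma$ is bounded. In both cases the second equation shows that $Q_n(s)\in\mathcal D$. Now apply $R(s)$.
\end{proof}

\section{The twisted Kloosterman zeta function}\label{zeta}

\subsection{Proof of Theorem \ref{A}}
Substituting Lemma~\ref{equations} into Lemma~\ref{unfold} gives, for $\sigma>1$,
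\begin{multline}\label{key}
\kappa(s)Z^*_{m,n}(s)+H(s)\\
=4\pi|n|s\,\Big\{(RP_n,Q_{-m})-(RQ_n,P_{-m})+(RVRP_n,P_{-m})\Big\}.
\end{multline}
Here $R=R(s)$ and \emph{all four Poincar\'e series are evaluated at $s+1$}. They are therefore holomorphic in $\sigma>\frac12$, with norms $O(1)$ for $\frac12<\sigma\le2$.

The function $\kappa$ has neither zeros nor poles in $\sigma>0$. So \eqref{key} and Lemma~\ref{VR} continue $Z^*_{m,n}$ to $\sigma>\frac12$, with poles of order at most two, all among $1,s_1,\dots,s_M$. The residue of $R$ at $s=1$ is the orthogonal projection $\Pi$ onto the constants. We have $\Pi P_n=0$, and $(\Pi u,P_{-m})=0$ for every $u$. Hence $s=1$ is not a pole, and (1) and (2) follow.

For $|t|\ge1$ and $\frac12<\sigma\le2$, \eqref{R} and Lemma~\ref{VR} show that the right side of \eqref{key} is
$$\ll|t|\,\|R\|\,(1+\|VR\|)\ll(2\sigma-1)^{-2}.$$
Since $H\ll1$, and $|\kappa(s)|\asymp|t|^{-1/2}$ by Stirling's formula, (3) follows.\qed

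\subsection{Proof of Theorem \ref{B}}
We use Landau's method of differencing a Riesz mean. Let $A(x)$ be the sum in the theorem, and put
$$D(w)=Z^*_{m,n}\Big(\frac{1+w}2\Big),\qquad A_0(x)=\sum_{j=1}^M\Res_{w=\alpha_j}\frac{D(w)x^w}{w}.$$
By Theorem~\ref{A}, $A_0(x)=\sum_jx^{\alpha_j}(q_j\log x+r_j)$ for some $q_j,r_j$. Only exponents $\alpha_j\le\theta$ occur, because the series for $D$ converges absolutely in $\Re w>\theta$.

We may assume that $\varepsilon$ is smaller than $1$ and every $\alpha_j$. Let $x\ge2$ and $h=x^{1-2\theta/3}$, so that $1\le h\le x$. The integrated form of Perron's formula gives
$$\frac1h\int_x^{x+h}A(v)\,dv=\frac1{2\pi i}\int_{(2)}D(w)K(w)\,dw,$$
where
$$K(w)=\frac1{hw}\int_x^{x+h}v^w\,dv=\frac{(x+h)^{w+1}-x^{w+1}}{hw(w+1)}.$$
By Theorem~\ref{A}(3) we may move the contour to $\Re w=\varepsilon$. On that line $D(w)\ll_\varepsilon|w|^{1/2}$ and $K(w)\ll x^\varepsilon\min(|w|^{-1},(x/h)|w|^{-2})$. Therefore
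$$\frac1h\int_x^{x+h}\big(A(v)-A_0(v)\big)\,dv\ll_\varepsilon x^\varepsilon(x/h)^{1/2}=x^{\theta/3+\varepsilon}.$$
On $[x,x+h]$, each of $A$ and $A_0$ varies by $O(hx^{\theta-1+\varepsilon})=O(x^{\theta/3+\varepsilon})$. Hence $A(x)-A_0(x)\ll_\varepsilon x^{\theta/3+\varepsilon}$.\qed

\section{A Tauberian theorem for the twisted Ramanujan sums}\label{tauber}

In this section $N=p$ is prime and $f$ is a normalised Hecke eigenform. We fix integers $m\ne0$ and $k\ge7$, and set $a(m)=0$ if $m<0$. Constants may also depend on $k$.

Let $\eta$ run over an orthonormal basis of Maass cusp forms, with eigenvalues $s_\eta(1-s_\eta)$, where $\Re s_\eta\ge\frac12$ and $\Im s_\eta\le0$. Write
\begin{gather*}
\eta(z)=\sum_{r\ne0}\rho_\eta(r)\sqrt y\,K_{s_\eta-\frac12}(2\pi|r|y)e^{2\pi irx},\\
L_{f\otimes\eta}(s)=-\sum_{r\ge1}a(r)\overline{\rho_\eta(r)}\,r^{-s-1/2}.
\end{gather*}
The last series is understood by meromorphic continuation. For $j>M$, let $s_j=\frac12-it_j$ run over the distinct nonreal values of $s_\eta$.

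Put $\Psi(v)=0$ for $v\ge1$, and for $0<v<1$ put
$$\Psi(v)=\frac1{2(k-1)!}\int_v^1\Big(1-\frac vu\Big)^{k-1}J_0\big(2\pi|m|(u^{-1/2}-u^{1/2})\big)\frac{du}{u^{3/2}}.$$
The weight denoted by $\psi_{c/p}(m,k,X)$ in \cite{DFS} is
$$\psi(c,X)=\frac1{|m|}\sum_{l\ge1}\sigma_0(l)\,\Psi\Big(\frac{l^2c^2}{\pi|m|X}\Big),$$
where $\sigma_0$ is the divisor function. Finally, set
\begin{align*}
\omega(s)&=\frac{\Gamma(s)}{\Gamma(s+k)}\,I_{s-\frac12}(2\pi|m|)K_{s-\frac12}(2\pi|m|),\\
\mathcal F(s)&=\omega(s)\,\zeta(2s)^2\,\pi^s|m|^{s-1}Z^*_{m,0}(s),\\
C_j&=\omega(s_j)\,\zeta(2s_j)^2\,\frac{\Gamma(s_j)\Gamma(s_j-\frac12)}{4\sqrt{|m|}\,\pi^{s_j-\frac12}}\sum_{s_\eta=s_j}L_{f\otimes\eta}(s_j)\rho_\eta(m).
\end{align*}

\begin{thm}[{\cite[Theorem 5.1]{DFS}}]\label{C}
The function $\mathcal F$ extends meromorphically to $\sigma>\frac38$ and has at most a triple pole at $\frac12$. For $X>1$ and all sufficiently small $\varepsilon>0$,
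\begin{multline*}
\sum_cS^*(m,0;c)\,\psi(c,X)=\frac{\pi^3a(m)(1-e^{-4\pi|m|})}{144\,m^2\,k!\,\Vol(\Gamma\backslash\HH)}\,X+\sum_{j\le M}C_jX^{s_j}\\
+\sum_{j>M}\big(C_jX^{s_j}+\overline{C_j}X^{\bar s_j}\big)+\Res_{s=1/2}\mathcal F(s)X^s+O(X^{1/2-\varepsilon}).
\end{multline*}
The sum over $j$ converges absolutely.
\end{thm}

\subsection{Continuation across the critical line}
Let $E_\ba(s)$ be the classical Eisenstein series at the cusp $\ba\in\{\infty,0\}$, so that $E_\infty=P_0$. Put $u_\ba(s)=\zeta(2s)E_\ba(s)$.

\begin{lem}\label{Eis}
For $\frac38\le\sigma\le\frac98$, the functions $(s-1)u_\ba(s)$ and $Vu_\ba(s)$ are holomorphic in $s$, and
$$(s-1)u_\ba(s)\ll|s|^{9/4}Y^{9/8},\qquad Vu_\ba(s)\ll|s|^{9/4}Y^{-1/4}.$$
\end{lem}

\begin{proof}
The Eisenstein series $G(z,s)$ of $SL_2(\mathbb Z)$ has the classical representation
$$\frac{\Gamma(s)\zeta(2s)}{\pi^s}G(z,s)=\frac1{2s(s-1)}+\frac12\int_1^\infty(v^s+v^{1-s})\sum_{(l,d)\ne(0,0)}e^{-\pi v|lz+d|^2/y}\,\frac{dv}v.$$
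So $(s-1)\zeta(2s)G$ and $\zeta(2s)\,y\partial_{\bar z}G$ are entire, of at most exponential growth in vertical strips. On $\sigma=\frac98$ both are $\ll|s|Y^{9/8}$, by \eqref{majorant} for $SL_2(\mathbb Z)$. On $\sigma=-\frac18$ both are $\ll|s|^{9/4}Y^{9/8}$, by the symmetry $s\mapsto1-s$ and Stirling's formula. By Phragm\'en--Lindel\"of they are $\ll(1+|s|)^{9/4}Y^{9/8}$ in between. The lemma now follows from the decay of $y|f|$, the inequality $Y(pz)\le pY(z)$, and the formulas
\[E_\infty(s)=\frac{p^sG(pz,s)-G(z,s)}{p^{2s}-1},\qquad E_0(s)=\frac{p^sG(z,s)-G(pz,s)}{p^{2s}-1}.\qedhere\]
\end{proof}

\begin{prop}\label{W}
The function $W(s)=\zeta(2s)^2\kappa(s)Z^*_{m,0}(s)$ extends meromorphically to $\sigma>\frac38$. It has at most a triple pole at $\frac12$, at most simple poles at $1$, $s_j$ and $1-s_j$ $(j\ge1)$, and no other poles. For $|t|\ge1$ and $\frac38<\sigma\le\frac98$,
$$W(s)\ll|t|^{15/4}\,|\sigma-\tfrac12|^{-1}.$$
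\end{prop}

\begin{proof}
Put $g=Vu_\infty(s)$ and $h=P_{-m}(s+1)$. Lemmas~\ref{unfold} and~\ref{equations} with $n=0$ give, for $\sigma>1$,
\begin{equation}\label{W1}
W(s)=\zeta(2s)\Big\{\big(u_\infty(s),Q_{-m}(s+1)\big)+\big(R(s)g,h\big)\Big\}.
\end{equation}
In the strip of Lemma~\ref{Eis}, both $h$ and $Q_{-m}(s+1)$ are $O(Y^{-1/4})$ by \eqref{PQ}. So these two functions, and $g$, can be paired with $u_\ba$. The first pairing in \eqref{W1} is thus holomorphic apart from a possible simple pole at $1$, and it is $O(|t|^{5/4})$ for $|t|\ge1$.

For the second, we use $(h,1)=0$ and the spectral theorem \cite[Chapter 7]{Iw}. Off the line $\sigma=\frac12$ they give
\begin{equation}\label{spectral}
(R(s)g,h)=\sum_\eta\frac{(g,\bar\eta)(\eta,h)}{(s-s_\eta)(s+s_\eta-1)}+\frac1{4\pi i}\int_{(\frac12)}\frac{B(s,w)\,dw}{(s-w)(s+w-1)},
\end{equation}
where $B(s,w)=\sum_\ba(g,E_\ba(1-w))(E_\ba(w),h)$. By Bessel's inequality the sum over $\eta$ is meromorphic in the whole strip. Its poles are simple, except for a possible double pole at $\frac12$.

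By Parseval's formula, $s\mapsto B(s,\cdot)$ is holomorphic with values in $L^1$ of the line $\Re w=\frac12$. By Lemma~\ref{Eis} and the nonvanishing of $\zeta(2w)$ on that line, $B$ is holomorphic in $(s,w)$ for $w$ near it. The functional equation of the $E_\ba$ gives $B(s,w)=B(s,1-w)$. So, by partial fractions, the last term of \eqref{spectral} is
$$\frac1{2s-1}\cdot\frac1{2\pi i}\int_{(\frac12)}\frac{B(s,w)}{s-w}\,dw.$$
Indenting the contour to the left continues this Cauchy integral holomorphically from the right across any point of the line. For $\sigma<\frac12$ the continuation equals the original integral plus $B(s,s)$. Hence $W$ continues, and for $\frac38<\sigma<\frac12$ it equals the right side of \eqref{W1} plus
\begin{equation}\label{W2}
\frac1{(2s-1)\zeta(2-2s)}\sum_\ba\big(g,u_\ba(1-s)\big)\big(u_\ba(s),h\big).
\end{equation}
This term is holomorphic there, which proves the assertions about poles.

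Finally, let $|t|\ge1$. By Lemma~\ref{Eis}, \eqref{R} and $\zeta(2s)\ll|t|^{1/2}$, the right side of \eqref{W1} is $\ll|t|^{7/4}|\sigma-\frac12|^{-1}$. Since $|\zeta(2-2s)|^{-1}\le\zeta(2-2\sigma)$, the term \eqref{W2} is $\ll|t|^{-1+\frac94+\frac54+\frac54}|\sigma-\frac12|^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We begin with the Mellin transform used in \cite{DFS}. By \cite[(10.32.16)]{DLMF},
$$I_\nu(b)K_\nu(b)=\int_0^\infty J_0(2b\sinh v)e^{-2\nu v}\,dv\qquad(b>0,\ \Re\nu>-\tfrac14).$$
The integral converges absolutely, so $\omega(s)\ll|s|^{-k}$ for $\frac38\le\sigma\le\frac98$. The same formula, with $u=e^{-2v}$, and the beta integral give $\int_0^\infty\Psi(v)v^{s-1}dv=\omega(s)$. Mellin inversion then yields
\begin{equation}\label{Mellin}
\sum_cS^*(m,0;c)\,\psi(c,X)=\frac1{2\pi i}\int_{(\frac98)}\mathcal F(s)X^s\,ds.
\end{equation}
Since $k\ge7$, Proposition~\ref{W} shows that
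\begin{equation}\label{Fbound}
\mathcal F(s)\ll|t|^{-11/4}\,|\sigma-\tfrac12|^{-1}\qquad(|t|\ge1,\ \tfrac38<\sigma\le\tfrac98).
\end{equation}

\smallskip\noindent\emph{Shifting the contour.}
Letting $\sigma\to\frac12$ in \eqref{Fbound}, we see that the residues of $\mathcal F$ at $\frac12\pm it_j$ are $O(t_j^{-11/4})$. They are absolutely summable by Weyl's bound $\#\{j:t_j\le T\}\ll T^2$.

Weyl's bound also provides arbitrarily large $T$, and $\delta\asymp T^{-2}$, such that the closed discs of radius $\delta$ about $s_*=\frac12\pm iT$ contain no pole. On such a disc we use the multiplier $1+(s-s_*)^2/\delta^2$, as in \cite{Ne}. Its modulus is $2|\sigma-\frac12|/\delta$ on the boundary and at least $1$ on the horizontal diameter. By \eqref{Fbound} and the maximum principle, $\mathcal F\ll T^{-11/4}/\delta\ll T^{-3/4}$ on that diameter. On the rest of the segment $t=\pm T$, $\frac38<\sigma\le\frac98$, the same bound follows directly from \eqref{Fbound}.

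Take $\varepsilon<\frac18$ with $\varepsilon<s_j-\frac12$ for all $j\le M$. We may now move the contour in \eqref{Mellin} to $\sigma=\frac12-\varepsilon$, where the integral is $O(X^{1/2-\varepsilon})$. The poles crossed are among $1$, $\frac12$, $s_j$ and $\bar s_j$.

\smallskip\noindent\emph{The residue at $1$.}
Only the first pairing in \eqref{W1} contributes. We have $\Res_{s=1}E_\infty=1/\Vol(\Gamma\backslash\HH)$ and $\kappa(1)=1/(4|m|)$, and unfolding gives $(1,Q_{-m}(2))=a(m)/(4\pi m^2)$. Hence
$$\Res_{s=1}Z^*_{m,0}(s)=\frac{a(m)}{\pi|m|\Vol(\Gamma\backslash\HH)}.$$
With $\omega(1)=(1-e^{-4\pi|m|})/(4\pi|m|\,k!)$ this gives the stated coefficient of $X$.

\smallskip\noindent\emph{The residues at $s_j$ and $\bar s_j$.}
By Lemma~\ref{equations}, the term $\eta$ of \eqref{spectral} contributes $-(Q_0(s),\bar\eta)(\eta,P_{-m}(s+1))$ to $\kappa(s)Z^*_{m,0}(s)$. Let $s_\eta=s_j$. We unfold both pairings for large $\sigma$ and apply \cite[6.621.3]{GR}:
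$$\int_0^\infty y^{w-1}e^{-by}K_\nu(by)\,dy=\frac{\sqrt\pi\,\Gamma(w+\nu)\Gamma(w-\nu)}{(2b)^w\,\Gamma(w+\frac12)}\qquad(\Re w>|\Re\nu|).$$
The result is
\begin{align*}
-(Q_0(s),\bar\eta)&=\frac{\sqrt\pi\,\Gamma(s-s_j)\Gamma(s+s_j-1)}{(4\pi)^{s-\frac12}\,\Gamma(s)}\,L_{f\otimes\eta}(s),\\
(\eta,P_{-m}(s+1))&=\frac{\sqrt\pi\,\Gamma(s+s_j)\Gamma(s-s_j+1)}{(4\pi|m|)^{s+\frac12}\,\Gamma(s+1)}\,\rho_\eta(m).
\end{align*}
The left side of the first formula equals $(VE_\infty(s),\bar\eta)/((s-s_j)(s+s_j-1))$. This continues $L_{f\otimes\eta}$ and shows that it is regular at $s_j$. By the duplication formula, the first expression has residue
$$\frac{\Gamma(s_j-\frac12)}{2\pi^{s_j-\frac12}}\,L_{f\otimes\eta}(s_j)$$
at $s_j$. The second, multiplied by $\pi^s|m|^{s-1}/\kappa(s)$, takes the value $\Gamma(s_j)\rho_\eta(m)/(2\sqrt{|m|})$ there. Thus $\Res_{s=s_j}\mathcal F(s)=C_j$.

Finally, the $a(r)$ are real, so $\overline{F(z)}=F(-\bar z)$. By \eqref{F}, the substitution $(a,d)\mapsto(-a,-d)$ conjugates each term of $S^*(m,0;c)$, so this sum is real. Therefore $\mathcal F(\bar s)=\overline{\mathcal F(s)}$, and the residue at $\bar s_j$ is $\overline{C_j}$.\qed

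\end{document}
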